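# Corner cycles and Fredholm anomalies in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo Rouse and Lescure computed the conormal index of an elliptic $b$-symbol on manifolds with corners of codimension at most three. We extend the computation to every codimension, in both parities, and to families. Rationally, the index is the corner cycle whose coefficient on a face is the integral of $\mathrm{ch}(\sigma)\,\mathrm{Td}$ over that face. Integrally, its vanishing is decided by successive cycles of Fredholm indices, whose indeterminacy we determine exactly. We also remove the stabilisation from the Fredholm perturbation criterion, under a sharp rank condition that is needed only when there are vertices. Finally, we show that four is the largest codimension in which integral conormal homology always carries a complete additive obstruction.

## 1. Introduction

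Let $X$ be a compact connected manifold with embedded corners of codimension $d\ge1$. An elliptic $b$-operator $D$ has the *Fredholm perturbation property* (FP) if $D+R$ is fully elliptic for some $b$-smoothing $R$. It has the *stable* property (SFP) if $D\oplus1$ has FP for some identity operator $1$.

SFP holds exactly when the analytic index of $D$ in $K_0(\mathcal K_b(X))$ vanishes [NSS, CL18]. The problem is to compute this index, and its odd analogue, in terms of the faces of $X$.

### Previous results

* The complex of faces appears in Melrose–Nistor [MeN] and in Bunke's obstruction theory for Dirac operators [Bu]. Its homology is the conormal homology $H^{cn}_*(X)$.
* For $d\le3$, Carrillo Rouse and Lescure identified $K_*(\mathcal K_b(X))$ with periodic conormal homology [CL18]. The main theorem of [CL25] represents the index, for $d\le3$, by cycles of Atiyah–Singer and Fredholm indices of faces. Thiry [Th] treated families with $d\le2$.
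* For any $d$, Nazaikinskii, Savin and Sternin [NSS] classified elliptic and partially elliptic operators by the $K$-homology of a dual space. Monthubert and Nistor [MoN] proved a $K$-theoretic index theorem by embedding.
* When all intersections of boundary hypersurfaces are connected, $K_*(\mathcal K_b(X))$ is rationally conormal homology [CLV]. Integrally it is the shifted reduced $K$-homology of the dual complex, which can be any finite simplicial complex [SV].

The introduction of [CLV] asks for a corner cycle representing the index in any codimension, for an integral refinement, and for a formula of Atiyah–Singer type. The rational computation is left to future work in both [CL25] and [Th].

### What is new

1. **An explicit cycle in every codimension** (Theorem 2). The rational conormal index of $\sigma$ is represented by
$$\sum_{Y}\Big(\int_{{}^bT^*X|_Y}\mathrm{ch}(\sigma)\,\mathrm{Td}({}^bTX\otimes\mathbb C)\Big)\,Y ,$$
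summed over all faces. No noncommutative symbol, lifting or splitting is involved. The formula also holds for families.
2. **Integral cycles in every codimension** (Theorem 3). This extends the index cycles of [CL25] for compact $X$, and the main theorem of [Th], to all $d$, torsion included.
3. **FP instead of SFP** (Theorem 4). Unstabilised results were known in special cases, such as manifolds with boundary [MR] and families invariant under a bundle of groups [Ni].
4. **The exact threshold** (Theorem 5). A complete additive obstruction in $H^{cn}_{ev}(X)$ exists for $d\le4$, and need not exist for any $d\ge5$.

The main tool is Theorem 1. For a single manifold it is essentially a reformulation of [NSS], and we do not claim that case as new. We give a different proof, which covers families and supplies the pairing needed for Theorem 2. We never assume that intersections of hypersurfaces are connected.

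## 2. Setting and statements

$K$-theory of locally compact spaces has compact supports. Operator kernels are half-densities.

### Faces

Let $\rho_1,\dots,\rho_m$ be boundary defining functions and $F_p$ the set of connected open faces of codimension $p$. For $Y\in F_p$ let $I(Y)=\{i_1<\dots<i_p\}$ index the $\rho_i$ vanishing on $Y$. For $J\subset I(Y)$ there is exactly one face $Y_J$ with $I(Y_J)=J$ and $Y\subset\overline{Y_J}$. The conormal complex is
$$C_p=\mathbb Z F_p,\qquad \delta Y=\sum_{j=1}^p(-1)^{j-1}\,Y_{I(Y)\setminus\{i_j\}} .$$

### Families and the analytic index

Fix a smooth fibre bundle $\pi:X\to B$ with $n$-dimensional fibres over a closed connected manifold. The case $B=\mathrm{pt}$ is that of [CL25]. Faces always mean faces of the total space. Put
$$G=\{(x,y,\lambda)\in X\times_BX\times\mathbb R^m:\ \rho_i(x)=e^{\lambda_i}\rho_i(y)\ \forall i,\ \ x,y\text{ in the same open face}\}.$$
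This is the groupoid of [Th]. For $B=\mathrm{pt}$ it is Monthubert's $b$-groupoid, and $A=C^*(G)$ is $\mathcal K_b(X)$. By $b$-operators we mean compactly supported classical pseudodifferential operators on $G$. We take elliptic operators to have order zero.

The faces of codimension at most $p$ give ideals $0=A_{-1}\subset A_0\subset\dots\subset A_d=A$, and
$$A_p/A_{p-1}=\bigoplus_{Y\in F_p}C^*(\mathbb R^p)\otimes\mathcal K(\mathcal H_Y).$$
Here $\mathcal H_Y$ is the Hilbert $C(B)$-module of fibrewise $L^2$ half-densities on $Y$. A Bott generator $\beta_p\in K_p(C^*(\mathbb R^p))$, whose sign is fixed in §3, gives
$$K_*(A_p/A_{p-1})=C_p\otimes K^{*-p}(B).\tag{1}$$
*Fully elliptic* means invertible modulo $A_0$. For $B=\mathrm{pt}$ this means Fredholm.

Let ${}^bT^*\to X$ be the vertical $b$-cotangent bundle and $\mathbb A$ the $C^*$-algebra of the tangent groupoid of $G$. An element $a\in\mathbb A$ has values $a_\hbar\in A$ for $0<\hbar\le1$. The evaluations $e_0:\mathbb A\to C_0({}^bT^*)$ and $e_1:\mathbb A\to A$ define the analytic index
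$$\mathrm{Ind}=e_{1*}e_{0*}^{-1}:K^*({}^bT^*)\to K_*(A).$$

### The fan

Glue the orthants $\Lambda_Y=[0,\infty)^{I(Y)}$ by identifying $\Lambda_{Y_J}$ with the coordinate face $[0,\infty)^J$ of $\Lambda_Y$. The result $\Lambda$ is the open cone over a finite complex $\Sigma$ of dimension $d-1$, the *dual complex*. Let $\Lambda^p$ be the union of the orthants of dimension at most $p$, with $\Lambda^{-1}=\emptyset$.

Orient each orthant by the order of its coordinates $t_i$. The cellular boundary is then $-\delta$. Hence conormal cochains compute $H_c^*(\Lambda)$, and $H^{cn}_p(X)=\widetilde H_{p-1}(\Sigma)$.

Multiply the $\rho_i$ by a large constant. By the tubular neighbourhood theorem, each set $\{\rho_i<2\ \forall i\in I\}$ is then a disjoint union of collars
$$U_Y\cong\overline Y\times[0,2)^{I},\qquad I(Y)=I .$$
These identifications are over $B$ and have $(\rho_i)_{i\in I}$ as second component.

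For $x\in X^\circ$ put $I=\{i:\rho_i(x)<1\}$, take the face $Y$ with $I(Y)=I$ and $x\in U_Y$, and set
$$\kappa(x)=(-\log\rho_i(x))_{i\in I}\in\Lambda_Y .$$
Locally $\kappa$ maps into one orthant, with coordinates $\max(0,-\log\rho_i)$. So $\kappa:X^\circ\to\Lambda$ is continuous and proper.

Write $h_*(M)=KK_*(C_0(M),C(B))$. For $B=\mathrm{pt}$ this is locally finite $K$-homology. A symbol class $\sigma$ has its usual class $[\sigma]\in h_*(X^\circ)$ over the interior, recalled in §3. Let $\xi_p\in K^p((0,\infty)^p)$ be the generator with $\int\mathrm{ch}\,\xi_p=1$. Evaluation on $\xi_p$ in each open orthant gives
$$h_*(\Lambda^p\setminus\Lambda^{p-1})=C_p\otimes K^{*-p}(B).\tag{2}$$

**Theorem 1.** *For $-1\le q<p\le d$ there are isomorphisms*
$$\Theta:K_*(A_p/A_q)\to h_*(\Lambda^p\setminus\Lambda^q).$$
*They respect the long exact sequences, up to the signs of boundary maps, and they match (1) with (2). Moreover*
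$$\Theta(\mathrm{Ind}\,\sigma)=\kappa_*[\sigma].$$

### The period formula

For $x\in K_*(A)$ and $\xi\in K^*(\Lambda)$, let $\langle\xi,x\rangle\in K^*(B)$ be the image of $\xi$ under $\Theta(x)$. Define
$$T(x)\in\mathrm{Hom}\big(H_c^*(\Lambda;\mathbb Q),H^*(B;\mathbb Q)\big)=H^{cn}_*(X)\otimes H^*(B;\mathbb Q)$$
by $T(x)(\mathrm{ch}\,\xi)=\mathrm{ch}\langle\xi,x\rangle$. By Theorem 1 and the universal coefficient theorem, $T$ is a rational isomorphism.

We call $T\circ\mathrm{Ind}$ the *rational conormal index*. The map $T$ is the homological Chern character of the fan. We use it in place of the isomorphism of [CLV], whose construction needs connected intersections, and we do not compare the two.

Let $\Omega$ be any closed compactly supported form on ${}^bT^*$, smooth up to the boundary, representing $\mathrm{ch}(\sigma)\,\mathrm{Td}({}^bT\otimes\mathbb C)$. Orient the fibres of ${}^bT^*\to B$ so that the Atiyah–Singer formula holds without a sign. Put $t_i=-\log\rho_i$ on $X^\circ$. Orient the fibres of ${}^bT^*|_Y\to B$ so that, in the collar, $dt_{i_1}\wedge\dots\wedge dt_{i_p}$ followed by this orientation is the previous one. Define
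$$c_Y(\sigma)=\int_{({}^bT^*|_Y)/B}\Omega ,$$
where fibre directions come first in fibre integrals. This is a smooth form on $B$, since $\overline Y$ is compact.

**Theorem 2.** *Let $\sigma\in K^*({}^bT^*)$ have either parity. For every conormal cocycle $a:F_p\to\mathbb Q$, the form $\sum_Ya(Y)c_Y(\sigma)$ is closed and*
$$T(\mathrm{Ind}\,\sigma)([a])=\Big[\sum_{Y\in F_p}a(Y)\,c_Y(\sigma)\Big].$$
*In particular, for $B=\mathrm{pt}$ each $c_p(\sigma)=\sum_{Y\in F_p}c_Y(\sigma)\,Y$ is a real conormal cycle, and*
$$T(\mathrm{Ind}\,\sigma)=\sum_p[c_p(\sigma)].$$

### Integral cycles

Put $\mathbb A_p=e_1^{-1}(A_p)$. Borrowing Bunke's word, a *$p$-taming* of $\sigma$ is a class $\tilde\sigma\in K_*(\mathbb A_p)$ with $e_{0*}\tilde\sigma=\sigma$. These are the liftings used in [CL25]. Write the image of $e_{1*}\tilde\sigma$ in (1) as
$$z(\tilde\sigma)=\sum_{Y\in F_p}Y\otimes\mathrm{ind}_Y(\tilde\sigma).$$
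The restriction of $\tilde\sigma$ to $\overline Y$ is a suspended noncommutative symbol. By definition, $\mathrm{ind}_Y(\tilde\sigma)$ is its suspended Fredholm index in the sense of [CL25, Th]. For $p=d$ it is the suspended Atiyah–Singer index of $\sigma|_Y$.

Let $N_p$ be the image in (2) of $\ker(h_*(\Lambda^p)\to h_*(\Lambda))$. This is the group of all boundaries in degree $p$ of the Atiyah–Hirzebruch spectral sequence of $\Lambda$. It depends only on $\Sigma$ and $B$.

**Theorem 3.** *Every $\sigma$ has a $d$-taming, and $\mathrm{Ind}\,\sigma=0$ if and only if $\sigma$ has a $0$-taming. Suppose that $\sigma$ has a $p$-taming, with $p\ge1$.*

*(a) The chains $z(\tilde\sigma)$ are cycles. As $\tilde\sigma$ runs over all $p$-tamings, they fill exactly one coset of $N_p$, namely the class of $\kappa_*[\sigma]$ in $E^\infty_p$.*

*(b) The class $\sigma$ has a $(p-1)$-taming if and only if $z(\tilde\sigma)\in N_p$.*

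*(c) The group $N_p$ contains $\mathrm{im}\,\delta$ with finite index. They are equal if $p\ge d-2$, or if $H_p^{cn}(X;K^{*-p}(B))$ is torsion-free.*

*(d) For every cocycle $a:F_p\to\mathbb Q$,*
$$\sum_Ya(Y)\,\mathrm{ch}\,\mathrm{ind}_Y(\tilde\sigma)=\Big[\sum_Ya(Y)\,c_Y(\sigma)\Big].$$
*For $B=\mathrm{pt}$, the integral cycle $z(\tilde\sigma)$ is thus homologous over $\mathbb R$ to $c_p(\sigma)$.*

For $B=\mathrm{pt}$, only degrees $p$ of the parity of $\sigma$ contribute. The cycles in the main theorem of [CL25] are those with $(d,p)=(1,1),(2,2),(2,1),(3,2),(3,3),(3,1)$. The main theorem of [Th] is the case $d=2$. For Dirac operators, compare Bunke's obstruction chains and index formula [Bu].

### Fredholm perturbations

**Theorem 4.** *Let $D$ be an elliptic $b$-operator between bundles of rank $k\ge1$. Assume that $d<n$ (the fibres have no vertices) or that $2k\ge\dim X$. The following are equivalent:*

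1. *$\kappa_*[\sigma(D)]=0$;*
2. *$D$ has SFP;*
3. *$D$ has FP;*
4. *$D+R$ is invertible for some $b$-smoothing $R$.*

*The rank bound is sharp: for each $k\ge2$, some elliptic $k\times k$ system on $[0,1]^{2k+1}$ has SFP but not FP.*

**Corollary.** *Let $B=\mathrm{pt}$ and let $D$ be elliptic. Some sum $D\oplus\dots\oplus D$ has FP if and only if all the cycles $c_p(\sigma(D))$ are real boundaries. If $H^{cn}_{ev}(X)$ is torsion-free, this condition is equivalent to SFP for $D$, and hence to FP under the hypothesis of Theorem 4.*

**Theorem 5.** *Let $B=\mathrm{pt}$.*

*(a) If $d\le4$, then $K_0(A)\cong H^{cn}_{ev}(X)$ and $K_1(A)\cong H^{cn}_{odd}(X)$. The odd isomorphism is canonical. For $d=3,4$ it sends $\mathrm{Ind}\,\sigma$ to $([z(\tilde\sigma)],[c_1(\sigma)])$, where $\tilde\sigma$ is any $3$-taming.*

*(b) Every nonempty finite simplicial complex is the dual complex of some $X$ without vertices for which $\mathrm{Ind}$ is onto.*

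*(c) For every $d\ge5$ there are $X$ of codimension $d$ with $H^{cn}_{ev}(X)=(\mathbb Z/2)^2$ and an elliptic $D$ such that $D^{\oplus j}$ has SFP exactly when $4\mid j$. Hence no homomorphism $K^0({}^bT^*)\to H^{cn}_{ev}(X)$ detects SFP on this $X$.*

Part (a) also removes the choice of splitting from the odd codimension-three formula of [CL25].

## 3. Proof of Theorem 1

The algebras involved are separable and nuclear, so we identify $KK$ with $E$-theory and use asymptotic morphisms [Bl, §25]. The rescaling of $\Lambda$ used below is a familiar device in the coarse geometry of cones.

**Step 1: a commutator estimate.** Give $\Lambda$ the path metric that is Euclidean on each orthant. Let $d_b$ be the distance on $X^\circ$ of a $b$-metric on $X$. The forms $d\rho_i/\rho_i$ are bounded in this metric, so $\kappa$ is Lipschitz.

The groupoid $G$ is closed in the $b$-groupoid of the total space, whose source fibres are connected. In that groupoid, the distance from an arrow to the unit of its source fibre is bounded on compact sets. For an interior arrow $(x,y,\lambda)$ this distance is $d_b(x,y)$.

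Let $a$ be a compactly supported continuous kernel on the tangent groupoid. By the preceding remark and the exponential chart near $\hbar=0$, the interior kernel of $a_\hbar$ is supported in $d_b(x,y)\le R\hbar$ for some $R$.

For $f\in C_0(\Lambda)$ and $s\ge1$ put $f_s=f(\kappa/s)\in C_0(X^\circ)$. The Schur test gives
$$\|[f_s,a_\hbar]\|\le C\sup\{|f(u)-f(v)|:\mathrm{dist}(u,v)\le R'\hbar/s\},$$
with $C,R'$ independent of $s$ and $\hbar$. By uniform continuity of $f$ and density,
$$\|[f_s,a_\hbar]\|\to0\quad\text{as }\hbar/s\to0,\qquad f\in C_0(\Lambda),\ a\in\mathbb A.\tag{3}$$

**Step 2: the pairing.** By (3) with $\hbar=1$, the formula $\varphi_s(f\otimes a)=f_sa$ defines an asymptotic morphism from $C_0(\Lambda)\otimes A$ to $A_0$.

It vanishes on $C_0(\Lambda\setminus\Lambda^p)\otimes A_p$. Indeed, take a compact subset of the union of the faces of codimension at most $p$. At each of its points, all but at most $p$ of the $\rho_i$ exceed a fixed positive constant. So $\kappa$ maps its points in $X^\circ$ to within bounded distance of $\Lambda^p$. If $f|_{\Lambda^p}=0$, then $f_s\to0$ uniformly on this compact set.

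Thus $\varphi$ induces asymptotic morphisms
$$\varphi^{p,q}:C_0(\Lambda^p\setminus\Lambda^q)\otimes A_p/A_q\dashrightarrow A_0 .$$
The algebra $A_0$ is Morita equivalent to $C(B)$, so we may define
$$\Theta(x)=[\varphi^{p,q}]\circ(1\otimes x)\in h_*(\Lambda^p\setminus\Lambda^q).$$
By construction, $\Theta$ commutes with the maps induced by inclusions and quotients.

**Step 3: boundary maps.** Let $r<q<p$. Consider the algebras and ideals
$$P=C_0(\Lambda^p\setminus\Lambda^r)\supset P'=C_0(\Lambda^p\setminus\Lambda^q),\qquad Q=A_p/A_r\supset Q'=A_q/A_r .$$
The morphism $\varphi^{p,r}$ factors through the middle term of
$$0\to(P/P'\otimes Q')\oplus(P'\otimes Q/Q')\to\frac{P\otimes Q}{P'\otimes Q'}\to P/P'\otimes Q/Q'\to0 .$$
On the two summands of the ideal it restricts to $\varphi^{q,r}$ and $\varphi^{p,q}$.

Dividing by either summand shows that the boundary class of this extension is $(1\otimes\partial_Q,\ \partial_P\otimes1)$. Its composite with the inclusion of the ideal is zero. Hence
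$$[\varphi^{q,r}]\circ(1\otimes\partial_Q)+[\varphi^{p,q}]\circ(\partial_P\otimes1)=0,$$
which gives $\Theta\partial=\pm\partial\Theta$.

**Step 4: bijectivity.** By the five lemma it suffices to treat $q=p-1$. Let $Y,Z\in F_p$.

Take $g\in C_c(\mathbb R^p)$ and $k\in C_c(Y\times_BY)$. In the collar $U_Y$, let $g$ act by convolution in $t=(t_i)_{i\in I(Y)}$. Lift $g\otimes k$ to
$$a=\theta\,(g\otimes k)\,\theta\in A_p,$$
where $\theta\in C_c([0,2)^p)$ is a function of $(\rho_i)_{i\in I(Y)}$ equal to $1$ on $[0,1]^p$. The ranges of the arrows in $\mathrm{supp}\,a$ lie in a compact set $L\subset Y\times[0,2)^p$.

Take $f$ compactly supported in the open orthant of $Z$. Extend it to $\tilde f\in C_c(\Lambda)$ supported in the open star of that orthant. For some $c>0$, the function $\tilde f_s$ is supported in
$$U_Z\cap\{\rho_i\le e^{-cs}\ \forall i\in I(Z)\}.$$
If $Z\ne Y$, then $L\cap\overline Z=\emptyset$, so $\tilde f_sa=0$ for large $s$.

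If $Z=Y$, the coordinates $t_j$ with $j\notin I(Y)$ are bounded on $L$. So $\tilde f_s-f(t/s)\to0$ uniformly on $L$. For large $s$ the cutoffs $\theta$ have no effect on $f(t/s)a$. The pairing is therefore
$$f\otimes g\otimes k\longmapsto\big(f(t/s)\circ(g\,*)\big)\otimes k$$
on the submodule $L^2((0,\infty)^p)\otimes\mathcal H_Y$ of $\mathcal H_{X^\circ}$.

After dilation by $s$, the first factor is $f(t)\,\hat g(-is^{-1}\partial_t)$. This is the index morphism $C_0(T^*(0,\infty)^p)\dashrightarrow\mathcal K$, which sends a Bott generator to $\pm1$ [Co, II.5 and II.B]. Fix the sign of $\beta_p$ so that it sends $\xi_p\times\beta_p$ to $1$. Then $\Theta$ is the identity under (1) and (2).

**Step 5: the index.** The formula $\psi_s(f\otimes a)=fa_{1/s}$, for $f\in C_0(X^\circ)$ and $a\in\mathbb A$, depends asymptotically only on $f$ and $e_0(a)$. It defines
$$\psi:C_0(X^\circ)\otimes C_0({}^bT^*)\dashrightarrow A_0 .$$
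This is multiplication into $C_0({}^bT^*|_{X^\circ})$, followed by the tangent groupoid index morphism of the family $X^\circ\to B$. The class of $\sigma$ over the interior is $[\sigma]=[\psi]\circ(1\otimes\sigma)$.

Now put
$$\Phi_s(f\otimes a)(u)=f_{s^{1-u}}\;a_{s^{-u}},\qquad 0\le u\le1 .$$
The ratio in (3) equals $1/s$ for every $u$. So $\Phi$ is an asymptotic morphism from $C_0(\Lambda)\otimes\mathbb A$ to $C([0,1],A_0)$. Its endpoints are $\varphi\circ(1\otimes e_1)$ and $\psi\circ(\kappa^*\otimes e_0)$. Applying both to $e_{0*}^{-1}\sigma$ gives $\Theta(\mathrm{Ind}\,\sigma)=\kappa_*[\sigma]$. ∎

Since $d\ge1$, the inclusion of the point $\Lambda^0$ in $\Lambda$ factors through a closed ray. As $h_*([0,\infty))=0$, we obtain
$$K_*(A_0)\to K_*(A)\ \text{ is zero.}\tag{4}$$

## 4. Proof of Theorem 2

By Step 5, $\langle\xi,\mathrm{Ind}\,\sigma\rangle$ is the families index of $\kappa^*\xi\cdot\sigma$. This symbol class has compact support over $X^\circ$.

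The cohomological families index theorem [AS] applies to such classes by excision. It applies to odd classes after replacing $B$ by $B\times S^1$. Since $\mathrm{ch}$ is a rational isomorphism, we get
$$T(\mathrm{Ind}\,\sigma)(\alpha)=\int_{({}^bT^*|_{X^\circ})/B}\kappa^*\alpha\wedge[\Omega],\qquad\alpha\in H_c^*(\Lambda;\mathbb Q).\tag{5}$$

We represent $\alpha$ by a variant of Whitney's elementary forms. Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $Y\in F_p$ put
$$w_Y=\prod_{j\notin I(Y)}(1-\chi(t_j))\;d\chi(t_{i_1})\wedge\dots\wedge d\chi(t_{i_p})$$
on the orthants containing $\Lambda_Y$, and $w_Y=0$ on the others. A coordinate absent from an orthant is read as zero.

These forms have compact support. They are compatible with restriction, because a coordinate face that does not contain $\Lambda_Y$ has $t_i=0$ for some $i\in I(Y)$.

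For a cochain $a$ put $w(a)=\sum a(Y)w_Y$. Integrating, and differentiating the product, we find
$$\int_{\Lambda_Z}w(a)=a(Z)\quad(Z\in F_p),\qquad dw(a)=-w(a\circ\delta).$$
If $a$ is a cocycle, the de Rham theorem for piecewise smooth forms shows that $w(a)$ represents $[a]\in H_c^p(\Lambda)$.

The maps $\kappa_s=\kappa/s$ are properly homotopic to $\kappa$, and the forms $\kappa_s^*w_Y$ are smooth. By (5), for every $s$ the class $T(\mathrm{Ind}\,\sigma)([a])$ is represented by the closed form
$$\sum_Ya(Y)\int_{{}^bT^*/B}\kappa_s^*w_Y\wedge\Omega .\tag{6}$$

The form $\kappa_s^*w_Y$ is supported in $U_Y$. Identify ${}^bT^*|_{U_Y}$ with ${}^bT^*|_{\overline Y}\times[0,2)^p$, and let $\Omega_\rho$ be the restriction of $\Omega$ to the slice at $\rho\in[0,2)^p$. Only these restrictions contribute, since $\kappa_s^*w_Y$ contains every $dt_i$ with $i\in I(Y)$. Substituting $u_i=t_i/s$, the integral indexed by $Y$ in (6) becomes
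$$\int_{[1,2]^p}\prod_i\chi'(u_i)\left(\int_{({}^bT^*|_Y)/B}\ \prod_{j\notin I(Y)}\big(1-\chi(t_j/s)\big)\;\Omega_{e^{-su}}\right)du .$$

Let $s\to\infty$. The forms $\Omega_{e^{-su}}$ converge uniformly to $\Omega_0$, with supports in a fixed compact set. The product over $j$ is bounded by $1$ and tends to $1$ at each point of $Y$. By dominated convergence the expression tends to $c_Y(\sigma)$, pointwise and boundedly on $B$, and hence as a current.

The forms (6) are closed and have a constant cohomology class. Their limit $\sum a(Y)c_Y(\sigma)$ is therefore closed and has the same class.

For $B=\mathrm{pt}$, it follows that every coboundary vanishes on $c_p(\sigma)$, so $c_p(\sigma)$ is a cycle. Its pairings with cocycles identify its homology class. ∎

## 5. Proof of Theorem 3

The algebra $\mathbb A_p$ is the pullback of the surjection $e_1:\mathbb A\to A$ along $A_p\subset A$. So the Mayer–Vietoris sequence
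$$K_*(\mathbb A_p)\to K_*(\mathbb A)\oplus K_*(A_p)\to K_*(A)$$
is exact. Hence the classes $e_{1*}\tilde\sigma$, for $p$-tamings $\tilde\sigma$, are exactly the lifts of $\mathrm{Ind}\,\sigma$ to $K_*(A_p)$. Under $\Theta$ they are exactly the lifts of $\kappa_*[\sigma]$ to $h_*(\Lambda^p)$. Together with (4), this proves the first sentence of the theorem.

**(a)** The lifts form one coset of $\ker(h_*(\Lambda^p)\to h_*(\Lambda))$. Their images in (2) therefore form one coset of $N_p$. By definition this coset is the class in $E_p^\infty$. These images are killed by the boundary map to $h_{*-1}(\Lambda^{p-1}\setminus\Lambda^{p-2})$, which is $\pm\delta\otimes1$.

**(b)** A lift comes from $h_*(\Lambda^{p-1})$ if and only if its image in (2) is zero. By (a), such a lift exists if and only if the coset contains zero.

**(c)** The spectral sequence has first differential $\pm\delta$. It has finitely generated terms and degenerates rationally at $E^2$. So $N_p/\mathrm{im}\,\delta$ is a finite subgroup of $H_p^{cn}(X;K^{*-p}(B))$.

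By the universal coefficient theorem, $C(B)$ is $KK$-equivalent to a sum of two algebras, each with $K$-theory in one parity. Hence all even differentials vanish. If $p\ge d-2$, no differential of length at least three arrives in degree $p$. So $N_p=\mathrm{im}\,\delta$.

**(d)** The cocycle $a$ defines a class in $H_c^p(\Lambda\setminus\Lambda^{p-1};\mathbb Q)$. Choose $\xi\in K^p(\Lambda\setminus\Lambda^{p-1})\otimes\mathbb Q$ with this Chern character. Its restriction to the open orthant of $Y\in F_p$ is $a(Y)\xi_p$.

On $C_0(\Lambda\setminus\Lambda^{p-1})\otimes A_p$ the morphism $\varphi$ factors through $\varphi^{p,p-1}$. Step 4 of §3 gives
$$\langle\xi,\mathrm{Ind}\,\sigma\rangle=\sum_Ya(Y)\,\mathrm{ind}_Y(\tilde\sigma).$$
Apply $\mathrm{ch}$ and Theorem 2. ∎

## 6. Proof of Theorem 4

Let $D$ act from the bundle $V_0$ to the bundle $V_1$, and put $\mathcal V_i=C(X,V_i)\otimes_{C(X)}A$. We use the following standard facts about the groupoid calculus (see [CL25, §4.1]):

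* $D:\mathcal V_0\to\mathcal V_1$ is adjointable and invertible modulo $A$-compact operators.
* Its index in $K_0(A)$ is $\mathrm{Ind}\,\sigma(D)$.
* The $b$-smoothing operators are dense in $\mathcal K(\mathcal V_0,\mathcal V_1)$.

Put $J=A$ if $d<n$, and $J=A_{n-1}$ if $d=n$. This is the ideal of the faces whose fibres have positive dimension.

**Lemma 6.** *The algebra $\mathcal K(\mathcal V_0J)$ is stable.*

For a trivial bundle this is a case of a theorem of Debord and Skandalis [DS]. We give a direct proof for any bundle.

*Proof.* We first find $\phi\in C^\infty(X,\mathbb R)$ whose critical set on each positive-dimensional fibre $Y_b$ of each face has measure zero.

Embed $X$ in a Euclidean space, fix $\ell>\dim X$, and consider real polynomials of degree at most $\ell$. For $y\in Y_b$, the condition that all derivatives of $\phi|_{Y_b}$ of orders $1,\dots,\ell$ vanish at $y$ is linear, of constant codimension at least $\ell$. Since $\dim Y<\ell$, almost every polynomial satisfies it at no point. For such a $\phi$, each critical point of $\phi|_{Y_b}$ is, in a chart, a regular zero of some partial derivative. So the critical set lies in countably many hypersurfaces.

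Let $u_\lambda=e^{i\lambda\phi}$, a unitary multiplier. We claim that
$$\|a\,u_\lambda\,b\|\to0\quad(\lambda\to\infty),\qquad a,b\in\mathcal K(\mathcal V_0J).\tag{7}$$
We may assume that $a,b$ are smooth kernels with compact support away from the vertices.

Let $Z\subset X$ be the closed set where the vertical $b$-differential of $\phi$ vanishes. It meets each $Y_b$ in the critical set above. Choose smooth functions $0\le\chi_j\le1$, equal to $1$ near $Z$ and decreasing to the indicator function of $Z$.

The kernels of $b^*\chi_j^2b$ are dominated by the continuous functions $|b^*|*(\chi_j|b|)$. These have support in a fixed compact set. They decrease pointwise to zero, because $Z\cap Y_b$ has measure zero. By Dini's theorem they converge uniformly, so $\|\chi_jb\|\to0$.

For fixed $j$, choose a vertical $b$-vector field $v$ with $v\phi=1-\chi_j$, and a connection $\nabla$ on $V_0$. Then
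$$a\,u_\lambda(1-\chi_j)\,b=(i\lambda)^{-1}a\,[\nabla_v,u_\lambda]\,b=O(\lambda^{-1}),$$
since $a\nabla_v$ and $\nabla_vb$ are smooth compactly supported kernels. This proves (7).

By [HR, Theorem 2.1 and Proposition 2.2], a separable $C^*$-algebra is stable if, for every positive $c$ and $\varepsilon>0$, some $x$ satisfies $\|x^*x-c\|<\varepsilon$ and $\|x^*x\,xx^*\|<\varepsilon$. By (7), $x=u_\lambda c^{1/2}$ does so for large $\lambda$. ∎

The implications $4\Rightarrow3\Rightarrow2$ of Theorem 4 are clear. If 2 holds, the index vanishes in $K_0(A/A_0)$, so it comes from $K_0(A_0)$. It is then zero by (4), which gives 1. We now prove $1\Rightarrow4$.

**Step 1: a stabilised invertible perturbation.** Let $H_A$ be the standard Hilbert module. By Kasparov stabilisation, $D\oplus1_{H_A}$ defines an invertible element of $\mathcal L(H_A)/\mathcal K(H_A)$. The index map identifies $K_1$ of this quotient with $K_0(A)$ [Bl, §12.2], so this element has class zero.

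After adding further identities, it lies in the identity component and lifts to an invertible operator. Approximating the resulting compact perturbation by a finite matrix, we obtain an invertible operator
$$S=(D\oplus1_{A^N})+K,\qquad K\text{ compact over }A.$$

**Step 2: the vertices.** We arrange that $S-(D'\oplus1)$ is compact over $J$, for some $A$-compact perturbation $D'$ of $D$ that is invertible over $A/J$. If $d<n$, take $D'=D$.

Suppose $d=n$. Each $Y\in F_n$ is a finite covering of $B$. Let $V_{i,Y}$ be the direct image of $V_i|_Y$ on $B$; it has rank $k'\ge k$. Fourier transform identifies the compact operators over $A/J$ with
$$\bigoplus_{Y\in F_n}C_0\big(B\times\mathbb R^n;\mathrm{Hom}(V_{0,Y},V_{1,Y})\big).$$
The images $\hat D$ and $\hat S$ extend continuously to $B\times\mathbb D^n$, where $\mathbb D^n$ is the radial compactification of $\mathbb R^n$. The section $\hat S$ is invertible everywhere and equals $\hat D\oplus1$ on $B\times S^{n-1}$.

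The pair $(GL_{k'+l}(\mathbb C),GL_{k'}(\mathbb C))$ is $2k'$-connected for every $l$, and
$$\dim(B\times\mathbb D^n)=\dim X\le2k'.$$
So $\hat S$ can be deformed through invertible sections $\hat S_t$, relative to $B\times S^{n-1}$, to a section $g\oplus1$.

The path $\hat S_t\hat S^{-1}$ starts at $1$ and consists of invertible compact perturbations of $1$. It lifts to such a path over $A$. Multiplying $S$ by the endpoint of the lift, we may assume $\hat S=g\oplus1$. Finally $g-\hat D$ vanishes at infinity, so $D$ has a compact perturbation $D'$ with $\hat D'=g$. This $D'$ has the required properties.

**Step 3: absorbing the identity.** Put $\mathcal M=\mathcal V_0J$ and regard $D'$ as an operator $\mathcal M\to\mathcal V_1J$. A corner $Q$ of $S^{-1}$ satisfies $QD'-1\in\mathcal K(\mathcal M)$.

By Lemma 6 there are isometries $v_j\in\mathcal L(\mathcal M)$ with $\sum v_jv_j^*=1$ strictly. Then $\|(QD'-1)v_j\|\to0$, so $v_j^*QD'v_j$ is invertible for large $j$. Hence $D'v_j$ has an adjointable left inverse, and its range is closed and complemented.

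In the decompositions
$$\mathcal M=v_j\mathcal M\oplus(v_j\mathcal M)^\perp,\qquad\mathcal V_1J=D'v_j\mathcal M\oplus(D'v_j\mathcal M)^\perp,$$
the operator $D'$ is upper triangular with invertible first entry. A column operation gives $D'\sim1_{\mathcal M}\oplus D_0$ for some $D_0$. Here $\sim$ means equality after composing on both sides with invertible adjointable operators.

Some finite sum of copies of $V_0$ contains a trivial line bundle. Since $\mathcal M\cong\mathcal M^\infty$, the module $\mathcal M$ has $J^\infty$ as a summand. So $\mathcal M\cong\mathcal M\oplus J^N$, and
$$D'\sim D'\oplus1_{J^N}.$$
The right side has the invertible $J$-compact perturbation $S$. Hence $D'$ has a $J$-compact perturbation $D''$ that is invertible over $J$.

The operator $D''$ is also invertible over $A/J$, so it is invertible over $A$. Approximating $D''-D$ by a smoothing operator proves 4.

**Sharpness.** Let $B=\mathrm{pt}$ and $X=[0,1]^{2k+1}$ with $k\ge2$. Then ${}^bT^*=X\times\mathbb R^{2k+1}$, so $K^0({}^bT^*)=0$. By Bott [Bo], $\pi_{2k}U(k)=\mathbb Z/k!\ne0$.

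Let $D$ have as principal symbol a smooth map $S^{2k}\to U(k)$, independent of $x$, that is not null-homotopic. By what we have proved, $D\oplus1$ has FP. If $D+R$ were fully elliptic, its indicial family at a vertex would extend the symbol to a map $\mathbb D^{2k+1}\to GL_k(\mathbb C)$. This is impossible. ∎

**Proof of the Corollary.** By Theorem 2, all $c_p(\sigma(D))$ are boundaries if and only if $\mathrm{Ind}\,\sigma(D)$ is torsion. For the first assertion, apply Theorem 4 to sufficiently large multiples of $D$.

Now suppose that the $c_p$ are boundaries and that $H^{cn}_{ev}(X)$ is torsion-free. By Theorem 3(d), each cycle $z(\tilde\sigma)$ of even degree has a torsion homology class, so it is a boundary. The cycles of odd degree vanish. Descending with Theorem 3(b) gives $\mathrm{Ind}\,\sigma(D)=0$. Theorem 4, applied to $D\oplus1$ of large rank, gives SFP. The converse follows from Theorem 2. ∎

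## 7. Proof of Theorem 5

**(a)** We have $H_0^{cn}=0$. So for $d\le4$ the only possible higher differential is $d^3:H_4^{cn}\to H_1^{cn}$.

Let $\Lambda'$ be the open cone on the finite set $\pi_0\Sigma$. The radial map $\Lambda\to\Lambda'$ is proper and cellular, and it is an isomorphism on first cellular homology. Since $\Lambda'$ is one-dimensional, we get a map
$$r:h_1(\Lambda)\to h_1(\Lambda')\cong H_1^{cn}.$$
By naturality, $r$ is a left inverse of the edge map $H_1^{cn}\to h_1(\Lambda)$. Thus $d^3=0$, and $h_1(\Lambda)\cong H_3^{cn}\oplus H_1^{cn}$ canonically.

By naturality of the Chern character, $r\Theta$ is the degree-one component of $T$. The group $H_1^{cn}=\widetilde H_0(\Sigma)$ is free, so Theorem 2 identifies $r\Theta(\mathrm{Ind}\,\sigma)$ with $[c_1(\sigma)]$. An odd class has a $3$-taming by parity, and Theorem 3 gives the other component.

Finally, $h_0(\Lambda)$ is an extension of the free group $H_4^{cn}\subset C_4$ by $H_2^{cn}$, so it splits.

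**(b)** The existence of some $X$ with given dual complex is due to [SV]. We use a different construction to obtain surjectivity. Let $\Sigma$ have vertices $1,\dots,m$, and count $\emptyset$ as a simplex. Put
$$U=\{x\in[0,\infty)^m:\{i:x_i=0\}\in\Sigma\},\qquad f(x)=\sum_ix_i+\sum_{I\notin\Sigma}\Big(\sum_{i\in I}x_i\Big)^{-1}.$$
The function $f$ is smooth and convex on $U$, and its sublevel sets are compact. The open faces of $U$ are orthants $U_I$, for $I\in\Sigma$. Choose $c>\inf_{U_I}f$ for all $I\in\Sigma$, and set
$$X=\{(x,z)\in U\times\mathbb C:\ f(x)+|z|^2=c\}.$$

Critical points of a convex function are minima, so $c$ is a regular value on every $U_I\times\mathbb C$. Hence $X$ is a compact manifold with embedded corners and defining functions $x_i$. Its part $X_I$ over $U_I$ is the image of $\{x\in U_I:f\le c\}\times S^1$. It is therefore connected, and it has dimension $m-|I|+1>0$. So $X$ is connected, has no vertices, and has dual complex $\Sigma$.

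The open set $W=\{(x,z)\in X:z\notin(-\infty,0]\}$ satisfies
$$W\cap X_I\cong\{x\in U_I:f<c\}\times(-\pi,\pi),$$
which is diffeomorphic to a Euclidean space. We now use the argument of [MoN] for manifolds with Euclidean faces.

Let $\mathbb A_W$ be the algebra of the tangent groupoid of $G|_W$, filtered by codimension. Extension by zero and evaluation at $1$ give a filtered homomorphism $\mathbb A_W\to A$. On the subquotient of $X_I$ it induces the suspended Atiyah–Singer index of $W\cap X_I$, which is an isomorphism by Bott periodicity. By the five lemma, $K_*(\mathbb A_W)\to K_*(A)$ is an isomorphism. It factors through $K_*(\mathbb A)$, so $\mathrm{Ind}$ is onto.

**(c)** Apply (b) to the wedge of a triangulated $\mathbb{RP}^4$ and a $(d-1)$-simplex. Then $X$ has codimension $d$, and
$$H^{cn}_{ev}(X)=H_1(\mathbb{RP}^4)\oplus H_3(\mathbb{RP}^4)=(\mathbb Z/2)^2.$$
Classically $\widetilde K^0(\mathbb{RP}^4)=\mathbb Z/4$ and $K^1(\mathbb{RP}^4)=0$. Theorem 1 and the universal coefficient theorem give
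$$K_0(A)\cong K_1(\mathbb{RP}^4)\cong\mathbb Z/4 .$$
Since $X$ is compact, every class in $K^0({}^bT^*)$ is the symbol class of an elliptic operator. By (b) we can choose $D$ whose index generates $K_0(A)$. By Theorem 4, $D^{\oplus j}$ has SFP exactly when $4\mid j$. Every homomorphism to $(\mathbb Z/2)^2$ kills the symbol class of $D\oplus D$, although this operator does not have SFP. ∎

## References

[AS] M. F. Atiyah, I. M. Singer, *The index of elliptic operators IV*, Ann. of Math. 93 (1971).

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[Bo] R. Bott, *The space of loops on a Lie group*, Michigan Math. J. 5 (1958).

[Bu] U. Bunke, *Index theory, eta forms, and Deligne cohomology*, Mem. Amer. Math. Soc. 198 (2009).

[CL18] P. Carrillo Rouse, J.-M. Lescure, *Geometric obstructions for Fredholm boundary conditions for manifolds with corners*, Ann. K-Theory 3 (2018), 523–563.

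[CL25] P. Carrillo Rouse, J.-M. Lescure, *Fredholm anomalies on manifolds with corners of low codimensions and conormal corner cycles*, arXiv:2501.05071.

[CLV] P. Carrillo Rouse, J.-M. Lescure, M. Velásquez, *On Fredholm boundary conditions on manifolds with corners I: Global corner cycles obstructions*, Ann. K-Theory 6 (2021), 607–628.

[Co] A. Connes, *Noncommutative Geometry*, Academic Press, 1994.

[DS] C. Debord, G. Skandalis, *Stability of Lie groupoid C\*-algebras*, arXiv:1503.03263.

[HR] J. Hjelmborg, M. Rørdam, *On stability of C\*-algebras*, J. Funct. Anal. 155 (1998).

[MeN] R. Melrose, V. Nistor, *K-theory of C\*-algebras of b-pseudodifferential operators*, Geom. Funct. Anal. 8 (1998).

[MoN] B. Monthubert, V. Nistor, *A topological index theorem for manifolds with corners*, Compos. Math. 148 (2012).

[MR] R. Melrose, F. Rochon, *Families index for pseudodifferential operators on manifolds with boundary*, arXiv:math/0304280.

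[Ni] V. Nistor, *An index theorem for families invariant with respect to a bundle of Lie groups*, arXiv:math/9906188.

[NSS] V. Nazaikinskii, A. Savin, B. Sternin, *Elliptic theory on manifolds with corners II: Homotopy classification and K-homology*, arXiv:math/0608354.

[SV] T. Schick, M. Velásquez, *Conormal homology of manifolds with corners*, J. Noncommut. Geom. 17 (2023), 1425–1436.

[Th] F. Thiry, *Geometric obstructions to fully ellipticity for families of manifolds with corners*, arXiv:2601.19576.
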